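\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Monodromy of rational curves of arbitrary degree on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rational curves, K3 surfaces, Monodromy groups, Non-primitive classes}
\subjclass[2020]{Primary 14J28; Secondary 14N10, 20B25}

\begin{document}

\begin{abstract}
Let $(S,\mathcal L)$ be a generic primitively polarized $K3$ surface of genus $g\ge3$. We study the monodromy group of the rational curves in $|m\mathcal L|$ for arbitrary $m$. We show that it induces the full symmetric group on a set of curves whose size is exponential in $m\sqrt g$, and so is at least a fixed power of the Yau--Zaslow number. For $g=3$, $g=4$ and infinitely many other genera, we also show that its action on every orbit is non-solvable. In particular, no rational curve of any degree on the generic quartic surface can be found by radicals.
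\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The ground field is $\mathbb C$. A \emph{rational curve} is an integral curve of geometric genus $0$, and a \emph{cusp} is an ordinary cusp.

Let $(S,\mathcal L)$ be a generic point of the moduli space $\mathfrak B_g$ of primitively polarized $K3$ surfaces of genus $g$. Each linear system $|m\mathcal L|$ contains finitely many rational curves, and they are permuted as $(S,\mathcal L)$ moves. We write $\Gamma_{g,m}$ for the resulting monodromy group. The Yau--Zaslow numbers are defined by
$$\sum_{k\ge0}n_kq^k=\prod_{k\ge1}(1-q^k)^{-24}.$$
For $m=1$ there are exactly $n_g$ rational curves \cite{Be,Ch2}. For general $m$ their virtual (BPS) number is $n_{g_m}$, where $g_m=m^2(g-1)+1$ is their arithmetic genus \cite{KMPS}.

Chen proved that $|m\mathcal L|$ contains a nodal rational curve, and conjectured that $\Gamma_{g,m}$ is transitive for all $g\ge3$ and all $m$ \cite[Conjecture 1.2]{Ch1}. Harris's work on enumerative problems \cite{Ha} suggests that it should even be the full symmetric group.

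Most of the literature concerns $m=1$. Ciliberto and Dedieu \cite{CD} proved transitivity for $3\le g\le11$, $g\ne10$. The group was shown to be the full symmetric group by Zhan \cite{Zh} for $g\le3$ and by Saini \cite{Sa} for $g=3,4$. For $m=2$, Kemeny \cite{Ke} proved transitivity on the nodal rational curves of a quartic. (The arXiv version of \cite{Ch1} attributes transitivity for quartics in all degrees to Ran. We know of no published proof.) These arguments fix a curve and study the surfaces containing it, which is effective only when $g$ and $m$ are small.

Here we obtain results with no upper bound on $g$ or $m$. We say that a set of curves is \emph{fully permuted} if each of its permutations is the restriction of an element of $\Gamma_{g,m}$.

\begin{theorem}[Main Theorem]\label{main}
Let $g\ge3$ and $m\ge1$, with $m\ge3$ if $g=3$. Then $|m\mathcal L|$ contains a fully permuted set of $3^r$ rational curves, where $r=r(g,m)$ satisfies the following.
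\begin{enumerate}
\item $r\ge m$ if $g\ge4$, and $r\ge m/2$ if $g=3$.
\item For every $\varepsilon>0$ there is a $g_0$ such that $r\ge(1-\varepsilon)m\sqrt g$ for all $g\ge g_0$ and all $m$.
\end{enumerate}
Consequently there is an absolute constant $c>0$ such that $\Gamma_{g,m}$ has a subquotient $\mathfrak S_N$ with $N\ge(n_{g_m})^c$. For $g$ large one can take $c=1/12$.
\end{theorem}

Theorem \ref{main} concerns one orbit. Our second result concerns all of them.

\begin{theorem}\label{solv}
Let $G$ be $PSL_2(\mathbb F_7)$ or $\mathfrak A_6$, and suppose that $G$ acts faithfully on some primitively polarized $K3$ surface of genus $g$. Then for every $m$ and every orbit $\Omega$ of $\Gamma_{g,m}$, the group induced on $\Omega$ has $G$ as a subquotient. Hence no rational curve on the generic surface of genus $g$ is defined over a solvable extension of the ground field of that surface. The hypothesis holds for $g=3$, $g=4$ and infinitely many other $g$.
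\end{theorem}

These theorems fall short of Chen's conjecture, since we do not show that there is only one orbit.

To prove Theorem \ref{main} we smooth a tree of smooth rational curves on a special $K3$ surface. Smoothing trees whose components meet transversally is the method of Bogomolov--Hassett--Tschinkel \cite{BHT} and Li--Liedtke \cite{LL}, and it yields one rational curve for each tree. Our trees have $r$ tacnodes, all lying over one point of the surface, and they yield $3^r$ curves. Deformations of tacnodes were used to study rational curves in \cite{CH,Ch1}, and as in \cite{Ha,Sa,Zh} transpositions come from cusps. The new point is an intersection count which controls when two of the $3^r$ curves can be cuspidal at the same time. The proof of Theorem \ref{solv} uses a Galois action on the dual graph of a degenerate curve, an idea used by P\'al \cite{Pa} to find curves without solvable points.

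Section 2 fixes notation and describes the strategy. Section 3 contains three elementary lemmas. In Section 4 we compute the monodromy near a tree with tacnodes. In Section 5 we construct such trees and prove Theorem \ref{main}. Section 6 proves Theorem \ref{solv}.

\section{Outline of the proof}

\subsection{K3 surfaces}
We refer to \cite{Hu} for the following facts. Polarizations are ample. Let $W_g$ be the Hilbert scheme of $K3$ surfaces of genus $g$ embedded by $|3\mathcal L|$ in $\mathbb P^n$, where $n=9g-8$. It is smooth and irreducible, and its quotient by $PGL_{n+1}$ is $\mathfrak B_g$. A $K3$ surface is not uniruled, so its rational curves do not move.

Let $S_0$ be a $K3$ surface and $L\in\operatorname{Pic}S_0$ a primitive class with $L^2=2g-2$. In the $20$-dimensional Kuranishi space of $S_0$, the class $L$ stays of type $(1,1)$ along a smooth hypersurface $B$. Let $\omega$ be a holomorphically varying nonzero $2$-form on the fibres. For $\gamma\in\operatorname{Pic}S_0$, the period
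$$Z_\gamma=\int_\gamma\omega$$
is a holomorphic function on $B$ vanishing at $0$. Under the identification $T_0B=L^\perp\cap H^{1,1}$, its differential is the intersection product with $\gamma$. Thus
\begin{equation}\label{dZ}
(dZ_\gamma)_0\neq0\quad\text{if }\gamma\notin\mathbb QL.
\end{equation}

\subsection{Monodromy}
The pairs $(S,C)$, with $S\in W_g$ and $C\in|m\mathcal L|$ rational, form a finite unramified covering over a dense $PGL_{n+1}$-invariant Zariski open set $U\subset W_g$. By definition $\Gamma_{g,m}$ is the monodromy group of this covering. It equals the corresponding Galois group over $\mathbb C(W_g)$ \cite{Ha}, which is the ground field meant in Theorem \ref{solv}. The next lemma allows us to work locally.

\begin{lemma}\label{localglobal}
Let $V\to B$ be a local biholomorphism carrying a holomorphic family of rational curves of class $mL$. Let $v_1,\dots,v_N$ be points of $V$ over $b\in B$ whose curves are distinct. Suppose that every permutation of the $v_i$ is obtained by lifting a loop based at $b$. Then $\Gamma_{g,m}$ has a fully permuted set of $N$ curves.
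\end{lemma}

\begin{proof}
Only finitely many loops are needed, and the hypotheses survive a small perturbation of the loops and their base point. Outside a countable union of analytic hypersurfaces of $B$ the Picard group is $\mathbb ZL$, and then $L$ is ample. So we may assume that the loops lie in the open set where $L$ is ample. This set maps to $\mathfrak B_g$ with discrete fibres, so after another perturbation the loops lie over the image of $U$. Since $PGL_{n+1}$ is connected, they lift to loops in $U$.
\end{proof}

\subsection{Simple transpositions}
A tacnode joining two halves of a tree can be deformed in three ways to a curve with one node. To first order, the choices at the $r$ tacnodes are independent, and the monodromy is $(\mathfrak S_3)^r$ acting on $\{1,2,3\}^r$. At each branch point of this approximation, $3^{r-1}$ curves become cuspidal together. We show that in the true family these branch points split. For the first tacnode they split completely, which gives simple transpositions. For the others they split enough to connect these transpositions.

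\subsection{Non-solvability}
A limit of rational curves is a tree, and a tree has a canonical centre. If a rational curve were defined over a solvable extension, the centre of its limit on a surface with an action of $G$ would be $G$-invariant. But $G$ preserves no point and no rational curve.

\section{Preliminaries}

\subsection{Deformations of a tacnode}
Consider the curves $y^2=q(x)$, where $q(x)=(x^2-a)^2+bx+u$.

\begin{lemma}\label{quartic}
The equations $q(\xi)=q'(\xi)=0$ are equivalent to
\begin{equation}\label{double}
b=4\xi(a-\xi^2),\qquad u=(\xi^2-a)(3\xi^2+a).
\end{equation}
Suppose that they hold and that $(b,u)\ne(0,0)$. Then $\xi$ is the only multiple root of $q$, and the normalization of $y^2=q(x)$ is a double cover of the $x$-line with two branch points. The singular point is a cusp if $3\xi^2=a$ and a node otherwise.
\end{lemma}

\begin{proof}
The first claim is a direct computation. Under \eqref{double},
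$$q(x)=(x-\xi)^2(x^2+2\xi x+3\xi^2-2a).$$
The quadratic factor has discriminant $8(a-\xi^2)$, which is nonzero if $(b,u)\neq(0,0)$. Its value at $\xi$ is $2(3\xi^2-a)$.
\end{proof}

Put $\varphi(\zeta)=4\zeta(1-\zeta^2)$. This cubic has the simple critical points $\pm1/\sqrt3$, with critical values $\pm\kappa$, where $\kappa=8/(3\sqrt3)$. Its local monodromies are two different transpositions in $\mathfrak S_3$.

\subsection{Intersections of nearby singular curves}

\begin{lemma}\label{nearby}
Let $C_s$ and $C'_s$ be holomorphic families of plane curve germs over a disc, with $C_0=C'_0$ and with no common component for $s\ne0$. Suppose that each family has a node (resp.\ a cusp) along a holomorphic section through the singular point of $C_0$. Then at least $2$ (resp.\ $3$) points of $C_s\cap C'_s$, counted with multiplicity, tend to that point as $s\to0$.
\end{lemma}

\begin{proof}
In the nodal case, each branch of $C_s$ meets the branch of $C'_s$ to which it is transverse.

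In the cuspidal case, choose coordinates depending holomorphically on $s$ in which $C'_s$ is $y^2=x^3$. Parametrize $C_s$ by
$$x=x_0+t^2,\qquad y=y_0+y_2t^2+y_3t^3+\cdots.$$
The coefficients are holomorphic in $s$. At $s=0$ we have $y_3=1$, and all the others vanish. The coefficients of $1,t,\dots,t^5$ in $F(s,t)=y^2-x^3$ are
$$y_0^2-x_0^3,\quad0,\quad2y_0y_2-3x_0^2,\quad2y_0y_3,\quad y_2^2+2y_0y_4-3x_0,\quad2y_2y_3+2y_0y_5.$$
Let $\mu$ be the least order of vanishing in $s$ among $y_0,x_0,y_2$. If $\mu=\infty$, the first three coefficients vanish identically. Otherwise they have order at least $2\mu$, while one of the last three has order $\mu$: this is the coefficient of $t^3$, $t^4$ or $t^5$, according as the first of $y_0,x_0,y_2$ to have order $\mu$ is $y_0$, $x_0$ or $y_2$.

Write $F=s^lF_1$ with $F_1(0,t)\not\equiv0$. In both cases $t^3$ divides $F_1(0,t)$. So at least three zeros of $F(s,\cdot)$ tend to $0$.
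\end{proof}

\subsection{A permutation group}
For $1\le i\le r$, let $\sigma_i^+$ and $\sigma_i^-$ be two different transpositions of $\{1,2,3\}$, acting on the $i$-th coordinate of $\{1,2,3\}^r$. Each is a product of $3^{r-1}$ disjoint transpositions, which we call its \emph{edges}. An edge of $\sigma_i^\pm$ is specified by its coordinates of index $j\neq i$.

\begin{lemma}\label{group}
Suppose that the edges of each $\sigma_i^\pm$ are partitioned into classes, in such a way that two distinct edges in one class differ both in a coordinate $j<i$ and in a coordinate $j>i$. For each class, form the product of its edges. Then these products generate the full symmetric group of $\{1,2,3\}^r$.
\end{lemma}

\begin{proof}
An \emph{$i$-block} is a subset obtained by fixing all coordinates of index greater than $i$. We show by induction that the group contains every transposition inside an $i$-block. For $i=1$ each class is a single edge, so the claim holds.

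Let $i\ge2$, let $(v\,w)$ be an edge of $\sigma_i^\pm$, and let $\tau$ be the product over its class. Choose $v'\neq v$ in the $(i-1)$-block of $v$. The edge of $\sigma_i^\pm$ through $v'$ agrees with $(v\,w)$ in all coordinates $j>i$, so it lies in another class. Hence $\tau$ fixes $v'$, and the group contains $\tau(v\,v')\tau=(w\,v')$. This transposition joins the $(i-1)$-blocks of $v$ and $w$. Using both signs, we join the three $(i-1)$-blocks of any $i$-block. Transpositions forming a connected graph generate the symmetric group on its vertices, which completes the induction.
\end{proof}

\section{Trees with tacnodes}

Let $R_1,R_2$ be smooth rational curves on a $K3$ surface $S_0$, simply tangent at a point $o$.

\begin{definition}[Admissible tree]\label{adm}
An admissible tree with $r$ tacnodes is a connected reduced projective curve $D_0$ with a local embedding $\iota:D_0\to S_0$, subject to the following conditions.
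\begin{enumerate}
\item Each component maps isomorphically onto a smooth rational curve. Each singular point joins exactly two components, and the dual graph is a tree.
\item The fibre $\iota^{-1}(o)$ consists of $r$ tacnodes $p_1,\dots,p_r$, each joining a copy of $R_1$ to a copy of $R_2$. They lie in this order along a path in the dual graph. All other singular points are nodes.
\item $\iota_*[D_0]=mL$, where $L$ is primitive and $L^2=2g-2$.
\item Each singular point cuts $D_0$ into two parts whose classes do not lie in $\mathbb QL$. Moreover $\gamma_i\pm\gamma_j\notin\mathbb QL$ for $i\neq j$, where $\gamma_i$ is the class of the part preceding $p_i$.
\item There is a deformation $S_\alpha$ of $S_0$ over a disc along which the images of all components deform. Near $o$, the scheme $R_1\cap R_2$ is cut out on $R_1$ by $x^2=\alpha$, where $x$ is a function on the total space that restricts to a local coordinate on $R_1$.
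\end{enumerate}
\end{definition}

This section proves the following statement.

\begin{prop}\label{local}
If there is an admissible tree with $r$ tacnodes, then $\Gamma_{g,m}$ has a fully permuted set of $3^r$ curves.
\end{prop}

\subsection{Preliminary lemmas}
For each component of $D_0$, take a thin neighbourhood of its image in the total space of the Kuranishi family of $S_0$. Glue these neighbourhoods around the singular points of $D_0$. The result is a manifold $\mathcal U\supset D_0$ which maps to the Kuranishi family by a local biholomorphism extending $\iota$. From now on, all curves and all intersections are taken in the fibres of $\mathcal U$.

The form $\omega$ identifies the normal bundle of a compact curve $D$ in a fibre with its dualizing sheaf $\omega_D$. In coordinates with $\omega=dx\wedge dy$, a first order variation $\dot y$ of a graph $y=y(x)$ corresponds, up to sign, to $\dot y\,dx$.

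The curve $D_0$ has arithmetic genus $r$, and $H^0(\omega_{D_0})$ has a basis $\eta_1,\dots,\eta_r$ of the following kind. On each of the two components through $p_i$, the form $\eta_i$ has a double pole at $p_i$ and no other pole, and therefore no zero. On all other components it vanishes.

Let $\mathcal H$ be the reduced germ at $D_0$ of the relative Douady space of $\mathcal U$.

\begin{lemma}\label{smooth}
The germ $\mathcal H$ is smooth over $B$, with relative tangent space $H^0(\omega_{D_0})$ at $D_0$.
\end{lemma}

\begin{proof}
Deformation theory gives $\dim\mathcal H\ge20+h^0(\omega_{D_0})-h^1(\omega_{D_0})=19+r$. The germ lies over $B$, since its members have class $mL$. The Douady space of the central fibre has embedding dimension $r$ at $D_0$. So $\mathcal H$ embeds over $B$ in $B\times\mathbb C^r$, and it is the whole germ for dimension reasons.
\end{proof}

Extend the deformation $S_\alpha$ to a holomorphic map $T\to B$ from a bidisc with coordinates $(\alpha,h)$, where $\partial/\partial h$ maps to a general vector of $T_0B$. If $\gamma$ is a combination of classes of components, then $Z_\gamma$ vanishes on $h=0$. So \eqref{dZ} shows that on $T$
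\begin{equation}\label{unit}
Z_\gamma=h\cdot(\text{a unit})
\end{equation}
for each of the finitely many classes $\gamma$ in Definition \ref{adm}(4), including the classes $\gamma_i\pm\gamma_j$. Let $\mathcal H_T$ be the pullback of $\mathcal H$ to $T$.

Extend $x$ over $T$, and choose a function $y$ such that $\omega=dx\wedge dy$ near $o$. This gives fibre coordinates on a polydisc around each $p_i$. By Weierstrass preparation, a member $D$ of $\mathcal H_T$ has in this polydisc the equation
\begin{equation}\label{weier}
(y-f_i(x))^2=e_i(x)^2\,q_i(x-c_i),\qquad q_i(x)=(x^2-a_i)^2+b_ix+u_i,
\end{equation}
where $e_i$ is a unit. All the data are holomorphic on $\mathcal H_T$. We choose the signs so that on $D_0$ the numbers $e_i(0)$ have a common value $e\ne0$.

Fix a small $\rho>0$. On the component just before $p_i$, the circle $|x|=\rho$ around $p_i$ cuts off a compact bordered curve which contains $p_1,\dots,p_{i-1}$ but not $p_i$. For $D$ near $D_0$, we denote the corresponding part of $D$ by $D^{<i}$.

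\begin{lemma}\label{coords}
\leavevmode
\begin{enumerate}
\item The functions $\alpha,h,u_1,\dots,u_r$ are coordinates on $\mathcal H_T$.
\item Modulo the ideal $I=(h,u_1,\dots,u_r)$ we have $a_i\equiv\alpha$, $c_i\equiv0$ and $f_i\equiv f(x,\alpha)$, where $f$ does not depend on $i$.
\item There are constants $\lambda_i\neq0$, with $\lambda_i\ne\pm\lambda_j$ for $i\neq j$, such that $b_i\equiv\lambda_ih$ modulo $(\alpha h,h^2,u_1,\dots,u_r)$.
\item If $h\ne0$, then $D$ is irreducible, $(b_i,u_i)\ne(0,0)$ for all $i$, and $D$ is smooth outside the $r$ polydiscs.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider a first order deformation of $D_0$ in the central fibre. By \eqref{weier}, the coefficient of $dx/x^2$ in the corresponding form at $p_i$ is $\pm e\dot u_i/2$. So the $du_i$ form a basis dual to the $\eta_i$, up to nonzero factors. Now apply Lemma \ref{smooth}.

(2) The components of $D_0$ deform along $S_\alpha$. By Definition \ref{adm}(5), their union has $q_i(x-c_i)=(x^2-\alpha)^2$ and has the same equation in every polydisc. By (1), this family of curves is the line defined by $I$.

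(3) Cap off $D^{<i}$ inside the $i$-th polydisc. This gives a cycle of class $\gamma_i$. Since $\omega$ vanishes on $D$, Stokes' theorem gives
$$\pm Z_{\gamma_i}=\oint_{|x|=\rho}y\,dx=\pm\oint_{|x|=\rho}e_i(x)\sqrt{q_i(x-c_i)}\,dx.$$
Regard the last integral as a function of the coefficients in \eqref{weier}. It vanishes when $b_i=u_i=0$, and its derivative with respect to $b_i$ at $D_0$ is $\pi\sqrt{-1}\,e$. Hence $Z_{\gamma_i}\equiv\epsilon_ib_i$ modulo $u_i$, where $\epsilon_i$ is a unit with value $\pm\pi\sqrt{-1}\,e$ at $D_0$. The claim follows from \eqref{unit}, applied to $\gamma_i$ and to $\gamma_i\pm\gamma_j$.

(4) Suppose that a node of $D_0$ persists in $D$, or that $b_i=u_i=0$ for some $i$. Then $D$ splits there into two compact curves, and the periods of their classes vanish. This contradicts \eqref{unit}. So all nodes are smoothed and no $q_i$ is a square. The pieces of $D$ near the singular points of $D_0$ are therefore irreducible, and so is $D$.
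\end{proof}

The next lemma is the intersection count on which the proof rests.

\begin{lemma}\label{count}
Fix $k$ and $K>1$. Let $D,D'\in\mathcal H_T$ lie over the same point of $T$, with $h\ne0$, and suppose that their coordinates satisfy
$$\max_j|u_j-u'_j|<K\,|u_k-u'_k|.$$
If $D$ and $D'$ are close enough to $D_0$, then $D^{<k}$ and $D'^{<k}$ meet in exactly $2(k-1)$ points, counted with multiplicity.
\end{lemma}

\begin{proof}
Near its boundary circle, $D^{<k}$ is a graph $y=y(x;\alpha,h,u)$. At $D_0$, the form $(\partial y/\partial u_j)\,dx$ is a nonzero multiple of $\eta_j$. The component carrying the circle contains no tacnode other than $p_k$. So on the circle this form is zero for $j\ne k$ and nowhere zero for $j=k$. It follows that, on the circle,
$$y-y'=(u_k-u'_k)\Big(\frac{\partial y}{\partial u_k}\Big|_{D_0}+o(1)\Big)\neq0.$$
Thus the two boundaries are disjoint. Since $D$ and $D'$ are distinct irreducible curves, the number of intersection points is finite and locally constant on the set of pairs under consideration. That set is connected, so it suffices to compute the number for one pair.

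Take $D$ smooth. This is possible because no $q_i$ has identically zero discriminant: on the line $\alpha=h=0$, $u_1=\dots=u_r=u$, the discriminant is $256u^3+O(u^4)$. Obtain $D'$ by changing only $u_k$, and let $D'$ tend to $D$. The intersection points then tend to the zeros in $D^{<k}$ of the holomorphic form corresponding to $\partial/\partial u_k$.

On the boundary circle this form is close to a multiple of $\eta_k$, which extends over the disc $|x|\le\rho$ with a double pole and no zero. Gluing this disc to $D^{<k}$ gives a closed surface of genus $k-1$. Hence the number of zeros is $(2(k-1)-2)+2=2(k-1)$.
\end{proof}

\subsection{The local monodromy group}
We look for members of $\mathcal H_T$ for which every $q_i$ has a multiple root $\xi_i$. Substitute
$$\alpha=s^2,\qquad h=s^3z,\qquad u_i=s^4v_i,\qquad\xi_i=s\zeta_i.$$
Below, $O(s)$ denotes $s$ times a holomorphic function, the other variables being restricted to a fixed bounded set. By Lemma \ref{coords},
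$$a_i=s^2(1+O(s)),\qquad b_i=s^3(\lambda_iz+O(s)).$$
So the equations \eqref{double} become
\begin{equation}\label{V}
\varphi(\zeta_i)=\lambda_iz+O(s),\qquad v_i=(\zeta_i^2-1)(3\zeta_i^2+1)+O(s)\qquad(1\le i\le r).
\end{equation}
In the coordinates $x=sX$, $y=f(x,s^2)+s^2Y$, the equation \eqref{weier} divided by $s^4$ is holomorphic at $s=0$. There it reduces to
\begin{equation}\label{model}
Y^2=e^2\big((X^2-1)^2+\lambda_izX+v_i\big).
\end{equation}

Let $\Delta$ be a disc in the $z$-plane containing the $2r$ distinct points $\pm\kappa/\lambda_i$. Let $V_s\to\Delta$ be the set of solutions of \eqref{V} with $(\zeta,v)$ in a large fixed ball.

The curve $V_0$ is the fibre product of the $r$ triple covers $\varphi(\zeta_i)=\lambda_iz$. Their branch points are disjoint, so the equations of $V_0$ have independent differentials. Label a general fibre by $\{1,2,3\}^r$. The monodromy around $\pm\kappa/\lambda_i$ is a permutation $\sigma_i^\pm$ as in Lemma \ref{group}. Its edges correspond to the $3^{r-1}$ simple ramification points over $\pm\kappa/\lambda_i$.

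For small $s$, the curve $V_s$ is therefore a smooth branched cover of $\Delta$ of degree $3^r$. Each ramification point of $V_0$ moves holomorphically with $s$ to a simple ramification point of $V_s$, and there are no others. We say that these points have \emph{type} $(i,\pm)$.

\begin{lemma}\label{cusp}
Let $s\neq0$ be small. A point of $V_s$ with $z\ne0$ defines a rational curve $D$ with exactly $r$ singular points, one in each polydisc. At a ramification point of type $(i,\pm)$, the $i$-th singular point is a cusp and the others are nodes.
\end{lemma}

\begin{proof}
By Lemmas \ref{quartic} and \ref{coords}(4), the normalization of $D$ consists of spheres with holes, joined by annuli according to a tree. So it has genus $0$, and the singular points are as stated.

Suppose that $D$ is nodal, and consider a tangent vector to the fibre of $V_s\to\Delta$. It gives a section of $\omega_D$ vanishing at all the nodes, that is, a holomorphic form on $\mathbb P^1$. Hence $\dot u=0$. Then $\dot\xi_j=0$ as well, because $q_j''(\xi_j)\neq0$. So the curve at a ramification point has a cusp. For type $(i,\pm)$ and $j\ne i$, we have $3\zeta_j^2\neq1$ at $s=0$, so the $j$-th singular point is a node.
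\end{proof}

\begin{prop}\label{split}
Consider two distinct ramification points of type $(i,\pm)$, with limits $\zeta$ and $\zeta'$ at $s=0$. Suppose that they have the same $z$-coordinate for all small $s$. Then $\zeta_j\neq\zeta'_j$ for some $j<i$, and also for some $j>i$.
\end{prop}

\begin{proof}
Reversing the path exchanges the two claims, so we prove the first. Suppose that $\zeta_j=\zeta'_j$ for all $j<i$. We also have $\zeta_i=\zeta'_i$. Let $k>i$ be the first index with $\zeta_k\ne\zeta'_k$, and let $D_s,D'_s$ be the two families of curves.

At $s=0$ we have $z\ne0$, so by Lemma \ref{quartic} the quartic in \eqref{model} determines its multiple root. Hence $v_k\ne v'_k$ at $s=0$. Thus $u_k-u'_k$ has order exactly $4$ in $s$, and every $u_j-u'_j$ has order at least $4$. By Lemma \ref{count}, the curves $D_s^{<k}$ and $D_s'^{<k}$ meet in exactly $2(k-1)$ points for small $s\neq0$.

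On the other hand, for each $j<k$ the two families have the same limit \eqref{model} in the $j$-th polydisc. By Lemma \ref{cusp}, both are cuspidal there if $j=i$, and both are nodal otherwise. Lemma \ref{nearby} now gives at least
$$3+2(k-2)=2(k-1)+1$$
intersection points. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
The branch points of $V_s$ are finitely many holomorphic functions of $s$. For small $s\ne0$, two of them are equal only if they are identically equal.

Fix such an $s$. Partition the edges of $\sigma_i^\pm$ according to the branch point of $V_s$ over which the corresponding ramification point lies. A small loop around one of these branch points acts as the product of the edges in its class. By Proposition \ref{split} and Lemma \ref{group}, the monodromy group of $V_s\to\Delta$ is the full symmetric group on $3^r$ letters.

It remains to apply Lemma \ref{localglobal}. Choose the base point and the loops to avoid $z=0$ and the finitely many values of $z$ over which there is a cuspidal curve. We saw in Lemma \ref{cusp} that the $r$ nodes of a nodal rational curve $D$ impose independent conditions on $H^0(\omega_D)$. So the irreducible $r$-nodal members of $\mathcal H$ form a manifold that maps to $B$ by a local biholomorphism. The normalization of such a member is immersed in the $K3$ surface. It is therefore birational onto its image, since $\mathbb P^1$ has no nontrivial unramified map to a smooth curve. So the image is a rational curve of class $mL$.

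Finally, the $3^r$ images over the base point are distinct when $s$ is small. Indeed, in the coordinates $(X,Y)$ near $o$, each image converges to the union of the $r$ irreducible curves \eqref{model}. As the $\lambda_i$ are distinct, this union determines every $v_i$, and hence every $\zeta_i$.
\end{proof}

\section{The case of arbitrary genus}

\subsection{Preliminary lemmas}
One surface $S_0$ will serve for all $g$ and $m$. Let $Y$ be the blow-up of $\mathbb P^2$ at four general points $P_1,\dots,P_4$, and let $\ell$ be a general line. Choose an affine coordinate $x$ on $\ell$ such that no line $P_iP_j$ meets $\ell$ at $x=0$ or $x=1$. Put $A_\alpha=(x^2-\alpha)(x-1)$.

\begin{lemma}\label{sextic}
For small $\alpha$ there is a holomorphic family of smooth curves in $|-2K_Y|$ whose equations restrict to $A_\alpha^2$ on $\ell$. They can be chosen transverse to the ten $(-1)$-curves of $Y$ and disjoint from the points where two of these meet.
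\end{lemma}

\begin{proof}
The system $|-2K_Y|$ consists of the sextics singular at the $P_i$. Quintics singular at the $P_i$ form a base point free system on the del Pezzo surface $Y$, and its line bundle has no $H^1$. So the restriction of our sextics to $\ell$ is surjective, and we can lift $A_\alpha^2$ holomorphically in $\alpha$.

Add to the lifts $lQ$, where $l$ is the equation of $\ell$ and $Q$ is a general quintic singular at the $P_i$. For $\alpha=0$, the only base points of the resulting system are the points $x=0,1$ of $\ell$, where its general member is smooth. Bertini's theorem gives the claim for $\alpha=0$, and the conditions are open.
\end{proof}

Let $S_\alpha$ be the double cover of $Y$ branched along this curve. It is a $K3$ surface. Let $H$ be the pullback of the class of a line, so that $H^2=2$. The surface contains the following smooth rational curves.

\begin{itemize}
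\item The curves $R_1,R_2$ over $\ell$, given by $w=\pm A_\alpha(x)$, where $w$ is the square root of the sextic. We have $R_1+R_2=H$. On $S_0$ they are simply tangent at the point $o$ over $x=0$, and transverse at the point $o'$ over $x=1$.
\item The curves $E_i$ over the exceptional curves of $Y$.
\item The curves $\Theta_{ij}$ over the lines $P_iP_j$, of class $H-E_i-E_j$. The curve $\Theta_{ij}$ meets each of $E_i,E_j$ transversally at two points. It meets $R_2$ transversally at one point, and these six points of $R_2$ are distinct from each other and from $o,o'$.
\end{itemize}
Put $F_i=H-E_i$. Then $F_i^2=0$, and $F_i=\Theta_{ij}+E_j$ for every $j\ne i$.

A \emph{bead} is a copy of $R_1\cup R_2$ in which the two curves are joined only at the tacnode $o$. Take $r$ beads, and join the $R_2$ of each bead to the $R_1$ of the next by a node over $o'$. A \emph{tail} is a nodal chain whose components are alternately copies of one fixed $\Theta_{ij}$ and copies of $E_i$ or $E_j$. It starts with a copy of $\Theta_{ij}$, attached to the $R_2$ of a bead. Tails of any length exist, because adjacent curves meet in two points.

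\begin{lemma}\label{beads}
Let $D_0$ be a string of $r$ beads with tails, of class $mL$, where $L$ is primitive and $L^2=2g-2$. Suppose that each bead except the last has, together with its tails, the same class $M\notin\mathbb QL$. Suppose also that no final segment of a tail has class in $\mathbb QL$. Then $D_0$ is an admissible tree with $r$ tacnodes.
\end{lemma}

\begin{proof}
Only Definition \ref{adm}(4) needs to be checked. The nodes on the tails are covered by the hypothesis. The nodes between beads cut off the classes $jM$ with $j\ge1$. At the tacnodes we have $\gamma_j=(j-1)M+R_1$, so $\gamma_i-\gamma_j=(i-j)M$.

The covering involution fixes $L$ and $M$ and exchanges the distinct classes $R_1$ and $R_2$. So it fixes neither $\gamma_j$ nor $\gamma_i+\gamma_j$, and these classes do not lie in $\mathbb QL$.
\end{proof}

The condition on final segments always holds for a tail made of $\Theta_{ij}$ and $E_j$ alone, since these two classes span a negative semidefinite lattice.

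\subsection{Proof of the main result}
By Proposition \ref{local} and Lemma \ref{beads}, it suffices to choose $L$, $r$ and the tails. Write $\Theta=\Theta_{12}$. Since the lattice is even, $L$ can be divisible by an integer $k$ only if $k^2$ divides $L^2/2$.

\begin{itemize}
\item \emph{The case $g=2b+2$ with $b\ge1$.} Take $L=H+bF_1$. Then $L^2/2=2b+1$ and $L\cdot F_1=2$, so $L$ is primitive. Use $r=m$ beads, and attach to the last one a tail of $mb$ pairs $(\Theta,E_2)$. Here $M=H$.

\item \emph{The case $g=2b+3$ with $b\ge1$.} Take
$$L=H+\Theta+bF_1=(b+2)H-(b+1)E_1-E_2.$$
Then $L^2/2=2b+2$, $L\cdot E_2=2$ and $L\cdot R_1=b+2$. If $L$ were not primitive, then $b$ would be even and $E_1+E_2$ would be divisible by $2$. This is impossible, as $(E_1+E_2)^2/2=-2$. Use $r=m$ beads, each with a tail $\Theta$, and extend the last tail by $mb$ pairs $(E_2,\Theta)$. Here $M=H+\Theta$.

\item \emph{The case $g=3$ and $m\ge3$.} Take $L=H+\Theta=F_1+F_2$, which is primitive by the preceding argument with $b=0$. Use $r=\lceil m/2\rceil\ge2$ beads. Attach to each of the first $r-1$ beads a tail $(\Theta,E_2,\Theta)$, so that $M=L+F_1$. Attach to the last bead a tail consisting of $\Theta$, then $m-2r+1$ pairs $(E_2,\Theta)$, and then $m-r$ pairs $(E_1,\Theta)$. The total class is $rL+(m-r)(F_1+F_2)=mL$.

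A final segment of a tail has class $kF_1+k'F_2+\Theta$ or $kF_1+k'F_2$. In the second case $k\neq k'$, because $m-2r+1<m-r$. The classes $F_1,F_2,\Theta$ are linearly independent, so neither class lies in $\mathbb QL$.

\item \emph{The case of large $g$.} Put $d=g-1$. At most one prime greater than $\sqrt d$ divides $d$. So the prime number theorem gives a prime $A>\sqrt d$ that does not divide $d$ and satisfies $A=(1+o(1))\sqrt d$. By the four squares theorem we can write
$$A^2-d=k_1^2+k_2^2+k_3^2+k_4^2$$
with integers $k_i\ge0$, not all zero. Then $\sum k_i\le2\sqrt{A^2-d}=o(\sqrt d)$. Take
$$L=AH-\sum k_iE_i=aH+\sum k_iF_i,\qquad a=A-\sum k_i=(1+o(1))\sqrt g.$$
The numbers $L^2/2=d$ and $L\cdot R_1=A$ are coprime, so $L$ is primitive. Use $r=ma$ beads. For each $i$, attach to the last bead a tail of $mk_i$ pairs $(\Theta_{i,i+1},E_{i+1})$, with indices read modulo $4$. Here $M=H$.
\end{itemize}

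This proves (1) and (2). The stabilizer of a fully permuted set of $N=3^r$ curves maps onto $\mathfrak S_N$. For the comparison with the Yau--Zaslow numbers, note that $\prod_k(1-e^{-tk})^{-24}\le e^{4\pi^2/t}$ for $t>0$. So $\log n_k\le tk+4\pi^2/t$, and minimizing over $t$ gives
$$\log n_{g_m}\le4\pi\sqrt{g_m}\le4\pi m\sqrt g.$$
Since $\log3>4\pi/12$, part (2) gives $N\ge(n_{g_m})^{1/12}$ for all large $g$ and all $m$. Part (1) gives a smaller exponent for the finitely many remaining $g$. This completes the proof of Theorem \ref{main}. \qed

\section{The case of a genus with large automorphism group}

\subsection{Preliminary lemmas}

\begin{lemma}\label{noinv}
Let $G=PSL_2(\mathbb F_7)$ or $\mathfrak A_6$ act faithfully on a $K3$ surface. Then $G$ preserves no point and no rational curve.
\end{lemma}

\begin{proof}
The group $G$ is simple, and the only non-abelian finite simple subgroup of $PGL_2(\mathbb C)$ is $\mathfrak A_5$. So $G$ embeds neither in $PGL_2(\mathbb C)$ nor in $GL_2(\mathbb C)$. At a fixed point it would act faithfully on the tangent plane, which is impossible. On an invariant rational curve it would have to act trivially, giving a fixed point.
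\end{proof}

\begin{lemma}\label{centre}
Let $R\supset\mathbb C$ be a discrete valuation ring with residue field $k$, and let $\mathcal S\subset\mathbb P^n_R$ be a closed subscheme. Suppose that the generic fibre contains a geometrically integral curve of geometric genus $0$. Then $\mathcal S_{\bar k}$ contains a rational curve, or a point of a rational curve, that is invariant under $\operatorname{Gal}(\bar k/k)$.
\end{lemma}

\begin{proof}
The normalization of the curve defines a point of the coarse moduli space of genus $0$ stable maps to $\mathbb P^n$. This space is projective \cite{FP}, so the point specializes to a $k$-point. We obtain a non-constant stable map to $\mathcal S_{\bar k}$ which is isomorphic to each of its Galois conjugates.

The dual graph of its source is a finite tree. The centre of a finite tree is a vertex or an edge, and it is preserved by every isomorphism. The image of the corresponding component or node is therefore Galois invariant. It lies in the image of the stable map, which is a union of rational curves.
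\end{proof}

\subsection{Proof of Theorem \ref{solv}}
Let $G$ act on $(S_0,\mathcal L_0)$. Embedding $S_0$ by $|3\mathcal L_0|$ makes $G$ a subgroup of $P=PGL_{n+1}$ that fixes a point of $W_g$. The orbit map induces a morphism $P/G\to W_g$.

Blow up the graph of this morphism in the smooth variety $(P/G)\times W_g$. The exceptional divisor defines a discrete valuation on a field $K\supset\mathbb C(W_g)$, whose residue field $k$ is purely transcendental over $\mathbb C(P/G)$. The $G$-cover $P\to P/G$ thus gives a surjection
$$\chi:\operatorname{Gal}(\bar k/k)\longrightarrow G.$$
The special fibre of the universal surface is the twist of $S_0$ by $\chi$. In other words, over $\bar k$ it is $S_0\times\operatorname{Spec}\bar k$, and the Galois group acts on the first factor through $\chi$.

Let $\Gamma_\Omega$ be the group induced on an orbit $\Omega$, and suppose that $G$ is not a subquotient of it. The curves of $\Omega$ are defined over a Galois extension $K'/K$ whose group embeds in $\Gamma_\Omega$. Extend the valuation to $K'$. The new residue field $k'$ is Galois over $k$, and its group is a subquotient of $\Gamma_\Omega$. So $\chi$ is nontrivial on the normal subgroup $\operatorname{Gal}(\bar k/k')$. Since $G$ is simple, $\chi$ maps this subgroup onto $G$.

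Lemma \ref{centre} gives a rational curve, or a point of one, in $S_0\times\operatorname{Spec}\bar k$ that is invariant under $\operatorname{Gal}(\bar k/k')$. Rational curves on $S_0$ do not move, so every rational curve over $\bar k$ comes from one over $\mathbb C$. The closure of the projection of our curve or point to $S_0$ is therefore a point or a rational curve, and it is invariant under $G$. This contradicts Lemma \ref{noinv}. Hence $G$ is a subquotient of $\Gamma_\Omega$. The geometric generic surface has Picard group $\mathbb Z\mathcal L$, so this applies to all of its rational curves.

It remains to give examples. For $g=3$ and $g=4$ we take Mukai's surfaces \cite{Mu}
$$x_0^3x_1+x_1^3x_2+x_2^3x_0+x_3^4=0\ \text{ in }\mathbb P^3,\qquad\sum x_i=\sum x_i^2=\sum x_i^3=0\ \text{ in }\mathbb P^5,$$
on which $PSL_2(\mathbb F_7)$ and $\mathfrak A_6$ respectively act symplectically.

For either action, the invariant part $\Lambda^G$ of the $K3$ lattice $\Lambda$ is positive definite of rank $3$, and its orthogonal complement contains no vector of square $-2$ \cite{Mu,Ni}. Let $L\in\Lambda^G$ be any primitive vector, and take a marked $K3$ surface whose period is the plane $L^\perp\subset\Lambda^G\otimes\mathbb R$. No algebraic class of square $-2$ is orthogonal to $L$, so the marking can be chosen to make $L$ ample. By the Torelli theorem, $G$ acts on this polarized surface. So the hypothesis holds whenever $\Lambda^G$ primitively represents $2g-2$, which happens for infinitely many $g$. \qed

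\end{document}
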